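# A short proof of sharpness for weighted random connection models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caicedo and Kolesnikov proved that the percolation phase transition is sharp for a class of weighted random connection models with unbounded expected degrees. We give a short proof that works directly in the continuum and uses only textbook facts about Poisson processes. It needs no lattice approximation, OSSS inequality, ghost field or surgery on configurations. It also works under weaker hypotheses, which answers two questions of Caicedo and Kolesnikov.

## 1. Introduction

### 1.1 The model and the known theorem

Let $d\ge2$, $X=\mathbb R^d\times[1,\infty)$ and $\nu=\mathrm{Leb}\otimes\pi$, where $\pi$ is a probability measure on the weights $[1,\infty)$. Let $\varphi:X^2\to[0,1]$ be measurable, symmetric and invariant under spatial translations. The *random connection model* has as its vertices a Poisson process of intensity $\lambda\nu$. Each pair $x,y$ is joined independently with probability $\varphi(x,y)$.

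Add the root $o=(0,1)$, joined to the other vertices by the same rule, and let $\mathcal C(o)$ be its cluster. Put
$$
\theta(\lambda)=\mathbb P_\lambda(|\mathcal C(o)|=\infty),\qquad \chi(\lambda)=\mathbb E_\lambda|\mathcal C(o)|,
$$
$$
\lambda_c=\sup\{\lambda:\theta(\lambda)=0\},\qquad \lambda_T=\inf\{\lambda:\chi(\lambda)=\infty\}.
$$

Caicedo and Kolesnikov [CK] assume that $\varphi((z,a),(z',b))=\varphi(|z-z'|;a,b)$ is non-increasing in the distance and non-decreasing in the weights. They also assume one of the following.

**Non-weighted case.** The function $\varphi$ does not depend on the weights, and $0<\int\varphi(|z|;1,1)\,dz<\infty$.

**Weighted case.** The law $\pi$ is absolutely continuous or purely atomic. There are constants $0<\sigma<\rho$ and $R_0>0$, and a non-decreasing function $\ell\ge0$, such that:

- (LP) $\varphi(\rho;1,1)>0$;
- (BR) $\varphi(R_0;1,1)=0$;
- (RG) if $r>\ell(a)$ and $\varphi(r;a,b)>0$, then $\varphi(r-\ell(a)+\sigma;1,b)=1$;
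- (MR) $\int e^{t\ell^d}\,d\pi<\infty$ for every $t>0$.

Their main theorem has three conclusions. First, $0<\lambda_T=\lambda_c<\infty$. Second, $|\mathcal C(o)|$ has an exponential tail for $\lambda<\lambda_c$. Third, $\theta(\lambda)\ge c_\Lambda(\lambda-\lambda_c)$ on each bounded interval $(\lambda_c,\Lambda]$, with $c_\Lambda>0$.

### 1.2 Previous proofs

In the non-weighted case, Meester [M] proved $\lambda_T=\lambda_c$. Küpper and Penrose [KP] proved exponential tails and the linear bound when the range is bounded. They adapted the method of Duminil-Copin and Tassion [DT], which Ziesche [Z] had applied to Boolean models with bounded grains. They also mention an extension to marked models by Küpper, which I have not seen. Higgs [Hi] obtained exponential tails for unbounded range by Vanneuville's method [V].

For marked models, Caicedo and Dickson [CD] and Chebunin and Last [CL] proved sharpness by the Aizenman–Barsky method [AB]. Their conditions force the expected degree to be bounded over the marks. For the Boolean model with unbounded radii, Duminil-Copin, Raoufi and Tassion [DRT] used the OSSS inequality to prove sharpness, in the sense of connection probabilities, under a moment of order $5d-3$.

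To my knowledge, the only proof of the full theorem is that of [CK]. It discretises space and weights and applies Hutchcroft's ghost-field form [Hu] of the OSSS inequality. It compares pivotal vertices of different weights by a multi-step modification of the configuration. It then passes to the continuum and infinite-volume limits and analyses the resulting differential inequalities.

### 1.3 What is new

For $\delta>0$, divide $X$ into *cells* $Q_i=\delta(i+[0,1)^d)\times[1,\infty)$, $i\in\mathbb Z^d$. Write $[x]$ for the index of the cell containing $x$, and $\|\cdot\|$ for the maximum norm. We regard functions of the weight also as functions on $X$.

**Theorem 1.** *Suppose there are $\delta>0$, $p\in(0,1]$ and a measurable $L:[1,\infty)\to\{0,1,2,\dots\}$ such that the following hold, where $N(x)=\{i\in\mathbb Z^d:\|i-[x]\|\le L(x)\}$.*

- **(H1)** *$\varphi(x,y)\ge p$ whenever $\|[x]-[y]\|\le1$.*
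- **(H2)** *For all $x,y\in X$ there is $i\in N(x)$ such that $\varphi(x',y)\ge p\,\varphi(x,y)$ for every $x'\in Q_i$.*
- **(H3)** *$K:=\int\varphi(o,(z,1))\,dz<\infty$, and $\int e^{\alpha L^d}\,d\pi<\infty$ for some $\alpha>0$.*

*Then $0<\lambda_T=\lambda_c<\infty$, and:*

*(a) for each $\lambda<\lambda_c$ there are $c_\lambda,C_\lambda\in(0,\infty)$ such that $\mathbb P_\lambda(|\mathcal C(o)|\ge k)\le C_\lambda e^{-c_\lambda k}$ for all $k\ge1$;*

*(b) there is $c>0$ such that $\theta(\lambda)\ge c\,(\lambda-\lambda_c)/\lambda$ for all $\lambda>\lambda_c$.*

**Theorem 1 implies the theorem of [CK].** In both of their cases there are $0<\sigma<\rho$ and $\ell$ such that $p:=\varphi(\rho;1,1)>0$ and
$$
\varphi(r-\ell(a)+\sigma;1,b)\ \ge\ \varphi(r;a,b)\qquad\text{for } r>\ell(a). \tag{RG$'$}
$$
In the weighted case this follows from (LP) and (RG). In the non-weighted case, choose $\rho>0$ with $\varphi(\rho;1,1)>0$ and take $\ell\equiv\sigma=\rho/2$.

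Set $\delta=\sigma/(2\sqrt d)$ and $L=\lceil\ell/\delta\rceil$. Points in equal or neighbouring cells are within distance $\sigma<\rho$, which gives (H1). Condition (H3) is immediate.

For (H2), let $x$ have weight $a$ and let $y$ be at distance $r$ from it. Move from $x$ towards $y$ by the distance $\min(r,\ell(a))$, and let $Q_i$ be the cell reached. Then $i\in N(x)$, and every $x'\in Q_i$ is within distance $(r-\ell(a))_++\sigma$ of $y$. By monotonicity, $\varphi(x',y)\ge p$ if $r\le\ell(a)$. By monotonicity and (RG′), $\varphi(x',y)\ge\varphi(x,y)$ otherwise. This proves (H2).

Finally, (b) gives their linear bound with $c_\Lambda=c/\Lambda$. ∎

Thus (MR) can be replaced by a single exponential moment, and (RG) by the probabilistic rule (RG′). Both extensions were posed as questions in [CK, §1.5]. In particular, the theorem covers the edge-thinned Boolean model $\varphi(r;a,b)=q\mathbf 1\{r\le a+b\}$, $0<q\le1$, with $\ell(a)=a$. No regularity of $\pi$ is needed.

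**Outline.** We follow the scheme of [DT], with finite sets replaced by thinning functions as in [KP]. We count each vertex $x$ with a mass $w(x)$ proportional to $|N(x)|$.

If the expected mass of the cluster is infinite, a *mass-weighted* count of pivotal points is bounded below (§3). The derivative in $\lambda$ only sees the *unweighted* count (§5). The first new step (§4) compares the two counts. Once the cluster of the boundary is fixed, this comparison reduces to a Harnack-type inequality between neighbouring cells. It replaces the surgery of [CK, §4.3].

The second new step (§6) is a short induction showing that finite expected mass gives an exponential tail. It replaces the classical tree-graph argument of [AN].

## 2. Preliminaries

Assume (H1)–(H3). Rescaling space multiplies all intensities by a constant, so we may take $\delta=1$. Then $\nu(Q_i)=1$.

We use the superposition and marking theorems, and three further standard facts about a Poisson process $\eta$ with finite diffuse intensity $\mu$. All can be found in [LP].

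- *Mecke's formula:* for $F\ge0$,
$$\mathbb E\sum_{T\subset\eta,\,|T|=n}F(T,\eta\setminus T)=\frac1{n!}\int\mathbb EF(T,\eta)\,\mu^n(dT).$$
It applies to functions of the graph after averaging over the edges.
- *The exponential formula:* $\mathbb E\exp\sum_{y\in\eta}f(y)=\exp\int(e^f-1)\,d\mu$ for $f\ge0$.
- *Harris' inequality:* $\mathbb E[FG]\ge\mathbb EF\,\mathbb EG$ for non-negative increasing functions $F,G$ of $\eta$.

By (H1), our graph contains the non-weighted model with connection function $p\mathbf 1\{r\le1\}$. Since $d\ge2$, that model percolates for large $\lambda$, by a classical theorem of Penrose [P] (see also [MR, Theorem 6.1]). Hence $\lambda_c<\infty$. We use no other result from percolation theory.

**Notation.** For a measure $\mu\le\lambda\nu$, let $\xi_\mu$ be the model on a Poisson process $\eta$ of intensity $\mu$. Given a countable set $R\subset X$, add its points as extra vertices. Let $\mathcal C_\mu(R)$ be the set of vertices connected to $R$, including $R$ itself. By superposition, $\mathcal C_\mu(R)$ is stochastically increasing in $\mu$. The probability that a vertex $y$ has an edge to a countable set $S$ is
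$$
\varphi(S,y):=1-\prod_{x\in S}\bigl(1-\varphi(x,y)\bigr).
$$
Define
$$
w=p^{-1}(2L+1)^d,\qquad W(S)=\sum_{x\in S}w(x),\qquad m_\mu(R)=\mathbb E\,W(\mathcal C_\mu(R)).
$$
Thus $w(x)=|N(x)|/p\ge1$, and by (H3) $w$ has a finite exponential moment under $\pi$. Let
$$
\chi_w(\lambda)=m_{\lambda\nu}(o),\qquad\lambda_*=\sup\{\lambda:\chi_w(\lambda)<\infty\}.
$$
Since $\chi\le\chi_w$,
$$
\lambda_*\le\lambda_T\le\lambda_c<\infty. \tag{1}
$$

The first lemma is the well-known stopping-set property (see [HHLM]). We include its proof.

**Lemma 2.** *Let $\mu$ be finite and $R$ countable. Given $\mathcal C_\mu(R)=S$, the graph induced on the remaining vertices has the law of $\xi_{(1-\varphi(S,\cdot))\mu}$.*

*Proof.* For $T\subset\eta$, we have $\mathcal C_\mu(R)=R\cup T$ exactly when both of the following hold:

- every point of $T$ is connected to $R$ inside $R\cup T$;
- no edge joins $R\cup T$ to $\eta\setminus T$.

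These two events and the graph on $\eta\setminus T$ involve disjoint sets of edges. Let $c(T)$ be the probability of the first event, and put $s_T=1-\varphi(R\cup T,\cdot)$. Write $\xi'$ for the remaining graph. For $f,g\ge0$, Mecke's formula gives
$$
\mathbb E\bigl[f(\mathcal C_\mu(R))\,g(\xi')\bigr]=\sum_{n\ge0}\frac1{n!}\int f(R\cup T)\,c(T)\,\mathbb E\Bigl[g(\xi_\mu)\prod_{y\in\eta}s_T(y)\Bigr]\mu^n(dT).
$$
Expanding according to the number of points of $\eta$ shows that the inner expectation equals $e^{-\int(1-s_T)\,d\mu}\,\mathbb E\,g(\xi_{s_T\mu})$. The case $g=1$ identifies the law of $\mathcal C_\mu(R)$, and the general case is then the claim. ∎

Hypothesis (H2) enters only through the following notion. Call $f:X\to[0,\infty]$ *tame* if
$$
f(x)\le\frac1p\sum_{i\in N(x)}\inf_{Q_i}f\qquad\text{for all }x\in X. \tag{2}
$$
Tameness is preserved by positive multiples, countable sums, expectations and maxima. The indicator of a union of cells is tame, because $[x]\in N(x)$.

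**Lemma 3.**

*(i) The function $\varphi(S,\cdot)$ is tame for every countable $S$.*

*(ii) For $x\in X$ and every measurable function $F\ge0$ of the weight,*
$$\int\varphi(x,y)F(y)\,\nu(dy)\le K\,w(x)\int wF\,d\pi.$$

*(iii) For $x\in X$, we have $m_\mu(x)\le w(x)\sup_{z\in\mathbb R^d}m_\mu((z,1))$.*

*Proof.* (i) Fix $x$. As in [CK, §4.2], partition $S$ into sets $S_i$, $i\in N(x)$, by assigning to each $y\in S$ a cell given by (H2).

Suppose that each success in a sequence of independent trials is kept independently with probability $p$. Then the probability of a kept success is at least $p$ times the probability of a success. Hence, for $x'\in Q_i$,
$$
\varphi(S,x')\ge1-\prod_{y\in S_i}\bigl(1-p\,\varphi(x,y)\bigr)\ge p\,\varphi(S_i,x).
$$
Now use $\varphi(S,x)\le\sum_i\varphi(S_i,x)$.

(ii) The kernel $K(a,b)=\int\varphi((0,a),(z,b))\,dz$ is symmetric. Apply (2) to $f=\varphi((0,a),\cdot)$ at the point $(z,b)$, and integrate over $z$:
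$$
K(a,b)\le w(b)\sum_{i\in\mathbb Z^d}\inf_{Q_i}f\le w(b)K(a,1).
$$
Using this twice gives $K(a,b)\le K\,w(a)w(b)$, which implies (ii).

(iii) Summing over the components $S$ of $\xi_\mu$, we have $m_\mu(x)=w(x)+f(x)$, where
$$f(x)=\mathbb E\sum_SW(S)\,\varphi(S,x).$$
By (i), $f$ is tame, so $f(x)\le w(x)\sup_zf((z,1))$. The claim follows because $1+f((z,1))\le m_\mu((z,1))$. ∎

## 3. A finite-size criterion

A *barrier* is a measurable function $u:X\to[0,1]$ that equals $1$ outside finitely many cells. Think of deleting each Poisson point $y$ with probability $u(y)$. For a given $\lambda$, put
$$
A^u=\mathcal C_{(1-u)\lambda\nu}(o),\qquad\tau^u(y)=\mathbb E\,\varphi(A^u,y).
$$
The function $\tau^u$ is tame by Lemma 3(i). Also, $\mathbb EW(A^u)\le w(o)+\lambda\int(1-u)w\,d\nu<\infty$.

**Proposition 4.** *If $\beta:=\lambda\int w\,\tau^u u\,d\nu<1$ for some barrier $u$, then $\chi_w(\lambda)<\infty$.*

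*Proof.* Fix $n$. Let $\mathcal M$ be the set of measures $\mu\le\lambda\nu$ with $\int w\,d\mu\le n$, and let
$$M=\sup_{\mu\in\mathcal M}m_\mu(o)\le w(o)+n.$$
The set $\mathcal M$ is invariant under translations. So Lemma 3(iii) gives $m_\mu(y)\le Mw(y)$ for all $\mu\in\mathcal M$ and $y\in X$.

Take $\mu\in\mathcal M$, and split its Poisson process into independent parts $\eta_1,\eta_2$ of intensities $(1-u)\mu$ and $u\mu$. Let $A$ be the cluster of $o$ in the graph on $\eta_1\cup\{o\}$. Let $Y$ be the set of points of $\eta_2$ adjacent to $A$.

Apply Lemma 2 to $\eta_1$ and the marking theorem to $\eta_2$. They show that, given $A$:

- $Y$ is a Poisson process of intensity $\varphi(A,\cdot)u\mu$;
- the points outside $A\cup Y$ form an independent Poisson process $\eta'$ of intensity $\mu'=(1-\varphi(A,\cdot))\mu\in\mathcal M$;
- the edges within $Y\cup\eta'$ have their original law.

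All neighbours of $A$ lie in $A\cup Y$. So on a path from $o$ to a vertex outside $A$, the last vertex in $A\cup Y$ belongs to $Y$. Hence $\mathcal C_\mu(o)$ is the union of $A$ and the clusters of the points $y\in Y$ in the graphs on $\eta'\cup\{y\}$. Therefore
$$
m_\mu(o)\le\mathbb EW(A)+\mathbb E\int m_{\mu'}(y)\,\varphi(A,y)\,u(y)\,\mu(dy)\le\mathbb EW(A^u)+\beta M.
$$
The last step uses that $A^u$ stochastically dominates $A$.

Taking the supremum over $\mu$ gives $M\le\mathbb EW(A^u)/(1-\beta)$, a bound that does not depend on $n$. Apply it to the restrictions of $\lambda\nu$ to growing boxes, and use monotone convergence. ∎

For $u\equiv1$ we have $A^u=\{o\}$, and Lemma 3(ii) gives $\beta\le\lambda K\,w(o)\int w^2\,d\pi$. This is less than $1$ for small $\lambda$, so
$$
\lambda_*>0. \tag{3}
$$

## 4. Removing the factor $w$

**Proposition 5.** *There is $\Gamma<\infty$ such that, for every $\lambda\ge\lambda_*$ and every tame barrier $u$,*
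$$
\int w\,\tau^u u\,d\nu\le\Gamma\int\tau^u u\,d\nu .
$$

*Proof.* Write $A=A^u$ and $\mu=(1-u)\lambda\nu$, and set
$$
t_i=\inf_{Q_i}\tau^u,\qquad u_i=\int_{Q_i}u\,d\nu\in[0,1],\qquad\kappa=\frac{1+2/\lambda_*}{p}.
$$

*Step 1: a Harnack inequality.* We claim that
$$
t_i\le\kappa\,t_j\qquad\text{whenever }u_i\le\tfrac12\text{ and }\|i-j\|\le1. \tag{4}
$$
Let $q=\mathbb P(A\cap Q_i\ne\emptyset)$. By (H1), $t_j\ge pq$.

Call a Poisson point $x\in A\cap Q_i$ a *gate* if, after $x$ is deleted, the cluster of $o$ does not meet $Q_i$. A gate is the first vertex in $Q_i$ on every path from $o$ to $Q_i$. So there is at most one gate, and there is none if $A\cap Q_i=\emptyset$. By Mecke's formula,
$$
q\ge\mathbb E[\#\text{gates}]=\int_{Q_i}\mathbb E\bigl[\varphi(A,x)\mathbf 1\{A\cap Q_i=\emptyset\}\bigr]\,\mu(dx)\ge\mu(Q_i)\,(t_i-q).
$$
Since $\mu(Q_i)=\lambda(1-u_i)\ge\lambda_*/2$, we get $t_i\le(1+2/\lambda_*)q\le\kappa t_j$.

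*Step 2: iteration.* Fix $y\in X$ and $i,j\in N(y)$. Walk from $i$ to $j$ inside the cube $N(y)$, in at most $2L(y)$ steps of maximum norm one. Let $k$ be the first site of the walk with $u_k>1/2$, or let $k=j$ if there is no such site. In both cases $u_j\le2u_k$, and (4) gives $t_i\le\kappa^{2L(y)}t_k$. Thus $t_iu_j\le2\kappa^{2L(y)}t_ku_k$.

Both $\tau^u$ and $u$ are tame, and $\inf_{Q_j}u\le u_j$. Hence
$$
\tau^u(y)\,u(y)\le\frac1{p^2}\sum_{i,j\in N(y)}t_iu_j\le2\,w(y)^2\kappa^{2L(y)}\sum_{k\in N(y)}t_ku_k .
$$
Multiply by $w(y)$ and integrate. For fixed $k$ and a fixed weight $a$, the positions $z$ with $k\in N((z,a))$ have volume $(2L(a)+1)^d\le w(a)$. Therefore
$$
\int w\,\tau^u u\,d\nu\le\Gamma\sum_{k\in\mathbb Z^d}t_ku_k\le\Gamma\int\tau^u u\,d\nu,\qquad\text{where }\Gamma=2\int w^4\kappa^{2L}\,d\pi .
$$
Since $d\ge2$, the function $w^4\kappa^{2L}$ is at most a constant times $e^{\alpha L^d}$. So $\Gamma<\infty$ by (H3). ∎

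## 5. Percolation above $\lambda_*$

**Proposition 6.** *For $\lambda>\lambda_*$,*
$$\theta(\lambda)\ge\frac{\lambda-\lambda_*}{(\Gamma+1)\lambda}.$$

*Proof.* For $\lambda>\lambda_*$ we have $\chi_w(\lambda)=\infty$. So Propositions 4 and 5 give
$$
\int\tau^u u\,d\nu\ge\frac1{\Gamma\lambda}\qquad\text{for every tame barrier }u. \tag{5}
$$
Fix $n$. Let $V=\bigcup_{\|i\|\le n}Q_i$ and $\vartheta(\lambda)=\mathbb P_\lambda(\mathcal C(o)\not\subset V)$.

In the graph without $o$, let $B$ consist of the Poisson points outside $V$ and all points connected to them. By Lemma 3(i),
$$
u=\max\{\mathbf 1_{X\setminus V},\ \varphi(B,\cdot)\}
$$
is a tame barrier. Let $A$ be the cluster of $o$ after $B$ is deleted. Condition on the points outside $V$ and apply Lemma 2, with these points as $R$ and with $\mu=\lambda\nu|_V$. It shows that, given $B$, the set $A$ has the law of $A^u$.

The event $D=\{\mathcal C(o)\subset V\}$ says that $o$ has no edge to $B$. Given $B$, it is therefore independent of $A$.

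Now add an independent Poisson process of intensity $\varepsilon\nu$. Call a new point *useful* if it is adjacent to $A$ and, in addition, lies outside $V$ or is adjacent to $B$. One useful point connects $o$ to $X\setminus V$. Since $A$ and $B$ are disjoint, the number of useful points, given the old graph, is Poisson with mean $\varepsilon Z$, where
$$
Z=\int\varphi(A,y)\,u(y)\,\nu(dy).
$$
Consequently,
$$\vartheta(\lambda+\varepsilon)-\vartheta(\lambda)\ge\mathbb E\bigl[\mathbf 1_D(1-e^{-\varepsilon Z})\bigr].$$

The function $\vartheta$ is non-decreasing, hence differentiable almost everywhere. Use Fatou's lemma, then condition on $B$, then apply (5). For almost every $\lambda>\lambda_*$ this gives
$$
\vartheta'(\lambda)\ge\mathbb E[\mathbf 1_DZ]=\mathbb E\Bigl[\mathbf 1_D\int\tau^u u\,d\nu\Bigr]\ge\frac{1-\vartheta(\lambda)}{\Gamma\lambda}.
$$
By monotonicity again, for every $\lambda>\lambda_*$,
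$$
\Gamma\vartheta(\lambda)\ge\Gamma\int_{\lambda_*}^\lambda\vartheta'(s)\,ds\ge\bigl(1-\vartheta(\lambda)\bigr)\frac{\lambda-\lambda_*}{\lambda}\ge\frac{\lambda-\lambda_*}{\lambda}-\vartheta(\lambda).
$$
Finally, $\vartheta(\lambda)\downarrow\theta(\lambda)$ as $n\to\infty$. ∎

## 6. Exponential tails below $\lambda_*$

**Proposition 7.** *If $\chi_w=\chi_w(\lambda)<\infty$, then $\mathbb E_\lambda e^{h|\mathcal C(o)|/2}\le e^{h\chi_w}$ for some $h>0$.*

*Proof.* Let $\mu\le\lambda\nu$ and let $R$ be finite. Adding a root $y$ enlarges $\mathcal C_\mu(R)$ by at most the cluster of $y$ in the graph on $\eta\cup\{y\}$. By Lemma 3(iii) and translation invariance,
$$
0\le m_\mu(R\cup\{y\})-m_\mu(R)\le m_{\lambda\nu}(y)\le\chi_w\,w(y). \tag{6}
$$
Choose $h>0$ so small that
$$
\lambda K\int w\,\bigl(e^{h\chi_ww}-1-h\chi_ww\bigr)\,d\pi\le\frac h2. \tag{7}
$$
This is possible because $w$ has an exponential moment, so the left side is $O(h^2)$.

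We prove by induction on $n$ that, for all $\mu\le\lambda\nu$ and all finite $R$,
$$
\mathbb E\exp\Bigl(\frac h2\min\{|\mathcal C_\mu(R)|,n\}\Bigr)\le e^{h\,m_\mu(R)}. \tag{8}
$$
The proposition follows by taking $R=\{o\}$, $\mu=\lambda\nu$ and $n\to\infty$.

Inequality (8) is trivial if $n=0$ or $R=\emptyset$. Assume it holds for $n$, and pick $x\in R$. Let $Y$ be the set of Poisson points adjacent to $x$. By the marking theorem, $Y$ is Poisson with intensity $\varphi(x,\cdot)\mu$, which is finite by Lemma 3(ii). The other points form an independent Poisson process of intensity $\mu'=(1-\varphi(x,\cdot))\mu$.

Given $Y$, the set $\mathcal C_\mu(R)\setminus\{x\}$ thus has the law of $\mathcal C_{\mu'}((R\setminus\{x\})\cup Y)$. Put
$$
g(Y)=h\,m_{\mu'}\bigl((R\setminus\{x\})\cup Y\bigr),\qquad G(Y)=h\chi_wW(Y).
$$
Then $\mathbb Eg=h\,m_\mu(R)-h\,w(x)$. By the induction hypothesis, the left side of (8) for $n+1$ is at most $e^{h/2}\,\mathbb Ee^{g}$.

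By (6), both $g$ and $G-g$ are increasing in $Y$. The inequalities of Harris and Jensen give
$$\mathbb Ee^G\ge\mathbb Ee^g\;\mathbb Ee^{G-g}\ge\mathbb Ee^g\;e^{\mathbb EG-\mathbb Eg}.$$
Rearrange, and use the exponential formula, Lemma 3(ii) and (7):
$$
\mathbb Ee^{g-\mathbb Eg}\le\mathbb Ee^{G-\mathbb EG}=\exp\int\bigl(e^{h\chi_ww}-1-h\chi_ww\bigr)\varphi(x,\cdot)\,d\mu\le e^{h\,w(x)/2}. \tag{9}
$$
Since $w(x)\ge1$,
$$
e^{h/2}\,\mathbb Ee^g\le\exp\Bigl(\frac h2+h\,m_\mu(R)-\frac h2w(x)\Bigr)\le e^{h\,m_\mu(R)}.
$$
This completes the induction. ∎

Concentration bounds of the form (9) for Poisson functionals are classical; compare [W].

**Proof of Theorem 1.** Proposition 6 gives $\lambda_c\le\lambda_*$. With (1) and (3), this yields $0<\lambda_*=\lambda_T=\lambda_c<\infty$. Part (b) is Proposition 6. For $\lambda<\lambda_c=\lambda_*$, Proposition 7 and Markov's inequality give
$$\mathbb P_\lambda(|\mathcal C(o)|\ge k)\le e^{h\chi_w}e^{-hk/2},$$
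which is (a). ∎

## 7. Remarks

**The non-weighted case.** If only this case is wanted, run the proof with $w\equiv1$. Parts (ii) and (iii) of Lemma 3 are then trivial, and Proposition 5 holds for all barriers with $\Gamma=1$. Tameness and §4 disappear, and no bound on the range is used.

**The moment condition.** Condition (H3) is optimal for part (a) in the Boolean model $\varphi=\mathbf 1\{r\le a+b\}$. The necessity of such a moment is noted in [CK, §1.5], and can be seen as follows.

With positive probability, the unit ball around the origin contains exactly one Poisson point, whose radius $a$ has law $\pi$. Every Poisson point at a position $z$ with $1<|z|\le a$ then belongs to $\mathcal C(o)$. For $\lambda,h>0$, it follows that $\mathbb E_\lambda e^{h|\mathcal C(o)|}$ is at least a positive constant times
$$\int\exp\bigl(\lambda v_d(e^h-1)a^d\bigr)\,\pi(da),$$
where $v_d$ is the volume of the unit ball.

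No optimality is claimed for the other conclusions or for other kernels. In particular, [DRT] and [CL] cover models with polynomial moments that Theorem 1 does not.
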